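\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Hyp}{\mathcal H}
\newcommand{\Rays}{\mathscr R}
\newcommand{\one}{\mathbf 1_-}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\loc}{\mathrm{loc}}

\title{A Short Proof of Control from an Interior Hypersurface}
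\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galkowski and L\'eautaud proved that the wave equation on a compact Riemannian
manifold is controllable from an interior hypersurface $\Sigma$ that every ray
crosses transversally, and that the heat equation is controllable from any
$\Sigma$. We give short proofs of both theorems and of the associated lower
bounds for Cauchy data of eigenfunctions. For waves, we construct the control up
to a compact error by splitting the solution into finitely many beams and cutting
each beam off where it crosses $\Sigma$. For the heat equation, we pass from an
elliptic interpolation inequality to observability without decomposing in frequency.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $(M,g)$ is a smooth compact Riemannian manifold whose boundary may be
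empty, $\Delta\le0$ is its Laplacian with Dirichlet conditions, and
$\langle\lambda\rangle=(1+\lambda^2)^{1/2}$. We give new proofs of the control
theorems of Galkowski and L\'eautaud~\cite{GL}. Their consequence for
eigenfunctions is the easiest to state.

\begin{theorem}[{\cite[Theorem 1.1]{GL}}]\label{t:eig}
Let $M$ be connected and let $\Sigma$ be a nonempty interior hypersurface. There
is $c>0$ such that, whenever $\lambda\ge0$ and $\phi\in H^1_0(M)$ solves
$-\Delta\phi=\lambda^2\phi$,
\[
\|\phi\|_{L^2(\Sigma)}+\|\p_\nu\phi\|_{L^2(\Sigma)}
\ge ce^{-\lambda/c}\|\phi\|_{L^2(M)} .
\]
If the hypotheses of Theorem~\ref{t:wave} below hold for some $T$, then also
\[
\|\phi\|_{L^2(\Sigma)}+\langle\lambda\rangle^{-1}\|\p_\nu\phi\|_{L^2(\Sigma)}
\ge c\|\phi\|_{L^2(M)} .
\]
\end{theorem}

\begin{definition}
An \emph{interior hypersurface} is the closure $\Sigma$ of an open subset of a
compact embedded hypersurface $\Sigma_0$ (possibly with boundary), where
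$\Sigma\subset\Int\Sigma_0\subset\Int M$. As in~\cite{GL}, we assume that
$\Sigma_0$ has a smooth unit normal field $\p_\nu$.
\end{definition}

All pairings $\langle\cdot,\cdot\rangle$ are bilinear and use the Riemannian
measures. The observation operator and its transpose, the control operator, are
\[
Bu=(u|_\Sigma,-\p_\nu u|_\Sigma),\qquad
B^*f=f_0\delta_\Sigma+f_1\delta'_\Sigma\quad\text{for }f=(f_0,f_1),
\]
so that $\langle B^*f,u\rangle=\langle f,Bu\rangle$. Given $T>0$, the controls
live on $Y=(0,T)\times\Int\Sigma$.

For controls acting on an open subset of $M$ or of $\p M$, the corresponding
theorems are due to Bardos--Lebeau--Rauch~\cite{BLR} for waves, and to
Lebeau--Robbiano~\cite{LR95} and Fursikov--Imanuvilov~\cite{FI} for the heat
equation. For interior hypersurfaces, the only earlier proofs we know are those
of~\cite{GL}. The theorems in this introduction belong to that paper, and our
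contribution is the argument. Its well-posedness theory for general controls, its
microlocal observability inequality and its sharpness examples are neither used
nor reproved here.

\subsection{Controllability for the wave equation}

Let $\Box=\p_t^2-\Delta$ and consider
\begin{equation}\label{e:wave}
\Box v=B^*f,\qquad v|_{\p M}=0,\qquad (v,\p_tv)|_{t=0}=(v_0,v_1),
\end{equation}
with solutions defined by transposition (Section~\ref{s:sol}). The
\emph{hyperbolic region}
\[
\Hyp=\{(t,x',\tau,\xi')\in T^*Y:\ |\xi'|_g<|\tau|\}
\]
is the complement in $T^*Y\setminus0$ of the glancing and elliptic sets.

\begin{definition}
The pair $(\Sigma,T)$ satisfies the \emph{transverse geometric control condition}
($\mathcal T$GCC) if each generalized bicharacteristic of $\Box$ crosses
$\Int\Sigma$ transversally at some time in $(0,T)$.
\end{definition}

The main result is the following.

\begin{theorem}[{\cite[Theorems 1.5 and 4.8]{GL}}]\label{t:wave}
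Suppose that no geodesic is tangent to $\p M$ to infinite order, and that
$(\Sigma,T)$ satisfies $\mathcal T$GCC. For every
$(v_0,v_1)\in L^2(M)\times H^{-1}(M)$ there is a control
\[
f\in H^{-1}_{\comp}(Y)\times L^2_{\comp}(Y),\qquad
\WF(f):=\WF(f_0)\cup\WF(f_1)\subset\Hyp,
\]
for which the solution of~\eqref{e:wave} vanishes for $t\ge T$. One can choose $f$
to depend linearly and continuously on $(v_0,v_1)$, with support in a fixed
compact subset of $Y$ and wavefront set in a fixed closed cone contained in $\Hyp$.
\end{theorem}

For the controls we construct, the proof also gives $v\in C([0,\infty);L^2(M))$.

\subsection{Controllability for the heat equation}

No geometric condition is needed for the equation
\begin{equation}\label{e:heat}
(\p_t-\Delta)v=B^*f,\qquad v|_{\p M}=0,\qquad v|_{t=0}=v_0 .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.6]{GL}}]\label{t:heat}
Let $M$ be connected and $\Sigma$ nonempty. There are $C,c>0$ such that, for all
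$T>0$ and $v_0\in H^{-1}(M)$, some $f\in L^2(Y)^2$ with
$\|f\|_{L^2(Y)}\le Ce^{c/T}\|v_0\|_{H^{-1}(M)}$ steers the solution
of~\eqref{e:heat} to $v(T)=0$.
\end{theorem}

\subsection{Eigenfunction restriction bounds}

Theorem~\ref{t:eig} is a special case of two resolvent estimates.

\begin{theorem}[{\cite[Theorems 1.7 and 1.9]{GL}}]\label{t:res}
The following estimates hold for $u\in H^2(M)\cap H^1_0(M)$ and $\lambda\ge0$,
with constants independent of $u$ and $\lambda$.
\begin{itemize}
\item[(a)] If $M$ is connected and $\Sigma$ is nonempty, then
\[
\|u\|_{L^2(M)}\le Ce^{c\lambda}\big(\|u\|_{L^2(\Sigma)}
+\langle\lambda\rangle^{-1}\|\p_\nu u\|_{L^2(\Sigma)}
+\|(\Delta+\lambda^2)u\|_{L^2(M)}\big).
\]
\item[(b)] If the hypotheses of Theorem~\ref{t:wave} hold for some $T$, then
\[
\|u\|_{L^2(M)}\le C\big(\|u\|_{L^2(\Sigma)}
+\langle\lambda\rangle^{-1}\|\p_\nu u\|_{L^2(\Sigma)}
+\langle\lambda\rangle^{-1}\|(\Delta+\lambda^2)u\|_{L^2(M)}\big).
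\]
\end{itemize}
\end{theorem}

\subsection{Sketch of the proofs and organization of the paper}

Suppose that a free wave $w$ is singular only on a thin tube of rays that crosses
$\Sigma$ transversally. Multiply $w$ by a function $h$ that equals $1$ for
$t\le0$ and $0$ for $t\ge T$, and that, along the tube, changes only by jumping
from $1$ to $0$ on $\Sigma$. The jump contributes a term $B^*f$ to $\Box(hw)$.
The other terms are supported where $w$ is smooth, so they give a compact error.
Under $\mathcal T$GCC, every free wave is a finite sum of such waves and a smooth
one. The controllable data therefore have finite codimension, and unique
continuation for eigenfunctions shows that the codimension is zero.

The proof in~\cite{GL} goes through observability instead. It uses a factorization
of $\Box$ to all orders, propagation of defect measures up to the boundary, and a
duality theory for spaces whose regularity changes at the glancing set. None of
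these is needed below. We use one trace lemma, for waves with only transversal
singularities, and the condition $\WF(f)\subset\Hyp$ is visible in the construction.

For the heat equation we use, as in~\cite{GL}, an interpolation inequality for
$\p_s^2+\Delta$. An orthogonal projection reduces it to interior estimates, so the
Carleman estimate with boundary terms of~\cite{LR97} is not needed. We then apply
it to a single integral transform of the whole solution. This removes the low
frequency elliptic and parabolic estimates of~\cite{GL}, and the step that
combines them with dissipation.

Apart from textbook facts, we quote three results, none of which involves
$\Sigma$: the Melrose--Sj\"ostrand theorem (Theorem~\ref{t:MS}), the three-ball
inequality, and the Lebeau--Robbiano inequality for open sets (both in
Theorem~\ref{t:smallness}).

Several ideas are borrowed. Building controls from traces of free waves, and then
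inverting a small or compact error, goes back to Russell~\cite{Russell} and
Littman~\cite{Littman} in boundary control. The removal of the finite dimensional
obstruction by time translations is a variant of an argument in~\cite{BLR}, also
used in~\cite{GL}. The trace regularity is known (see~\cite{Tataru}), and we prove
it with Rellich's multiplier. Extending a solution across $\Sigma$ in order to use
three-ball inequalities is the scheme of~\cite{ARRV}. The integral transform is a
variant of that of Ervedoza--Zuazua~\cite{EZ}, adapted to elliptic equations
in~\cite{GL}. The final iteration is the telescoping argument
of~\cite{Miller,PW,AEWZ}.

Section~\ref{s:prelim} fixes definitions and Section~\ref{s:trace} proves the
trace lemma. Section~\ref{s:wave} proves Theorems~\ref{t:wave}
and~\ref{t:res}(b). Section~\ref{s:heat}, which does not depend on
Sections~\ref{s:trace} and~\ref{s:wave}, proves Theorems~\ref{t:heat}
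and~\ref{t:res}(a).

\section{Preliminary definitions}\label{s:prelim}

\subsection{Fermi coordinates}

A \emph{Fermi chart} is a small neighborhood $O\Subset\Int M$ of a point of
$\Int\Sigma$, with coordinates $(x_1,x')$ centered at that point, such that
$O\cap\{x_1=0\}\subset\Int\Sigma$, $x_1$ is a signed distance to this
hypersurface, and $g$ is Euclidean at the origin. Either sign of $x_1$ is allowed,
so $\p_\nu=\pm\p_1$. We have $|\xi|_g^2=\xi_1^2+|\xi'|_g^2$. We write $|\xi'|$ for
the Euclidean norm and $\one$ for the indicator function of $\{x_1<0\}$. For
$z\in C_c^\infty((0,T)\times O)$, Green's formula reads
\begin{equation}\label{e:jump}
\Box(\one z)=\one\Box z+B^*f,\qquad f=(\p_1z,\pm z)|_{x_1=0}.
\end{equation}

\subsection{Rays and propagation of singularities}

Let $Z$ be the image of $\{|\xi|_g=|\tau|=1\}$ in the compressed cotangent bundle
of $\R\times M$. A \emph{ray} is a maximal generalized bicharacteristic
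$\gamma:\R\to Z$, parametrized by $t$. The boundary wavefront set $\WF_b$ agrees
with $\WF$ over the interior. We use the following results of~\cite{MS}; see also
\cite[Section 24.3 and Theorem 24.5.3]{H}. When $\p M=\emptyset$, they reduce to
H\"ormander's propagation theorem.

\begin{theorem}[Melrose--Sj\"ostrand]\label{t:MS}
Suppose that no geodesic is tangent to $\p M$ to infinite order, and let
$y\in H^1_{\loc}(\R\times M)$ vanish on $\R\times\p M$.
\begin{itemize}
\item[(i)] Each point of $Z$ lies on exactly one ray, and the resulting flow is
continuous.
\item[(ii)] Let $\gamma$ be a ray. If $\Box y$ vanishes near the boundary points
of $\gamma$, and no interior point of $\gamma$ lies in $\WF(\Box y)$, then
$\gamma$ is either contained in $\WF_b(y)$ or disjoint from it.
\item[(iii)] If $\Box y=0$, then $\WF_b(y)$ lies in the cone over $Z$, and $y$ is
smooth up to the boundary outside the projection of $\WF_b(y)$ to $\R\times M$.
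\end{itemize}
\end{theorem}

We identify the set $\Rays$ of rays with the compact space $Z\cap\{t=0\}$. By (i),
$(t,\gamma)\mapsto\gamma(t)$ is a homeomorphism from $\R\times\Rays$ onto $Z$.

\subsection{Definition of solutions}\label{s:sol}

Let $\W$ be the space of solutions $u\in C(\R;H^1_0(M))\cap C^1(\R;L^2(M))$ of
$\Box u=0$, normed by the $H^1_0\times L^2$ norm of the data at $t=0$. For
$u\in\W$, let $S(u)\subset\Rays$ be the set of rays contained in $\WF_b(u)$. By
Theorem~\ref{t:MS}, these rays carry all the singularities of $u$.

For $r\in L^2_{\comp}(\R\times M)$, let $Er$ be the finite energy Dirichlet
solution of $\Box y=r$ that vanishes for large $t$. Let $E_-r$ be the element of
$\W$ that equals $Er$ for $t\ll0$. By the energy estimate, $E_-$ is bounded from
$L^2(I\times M)$ to $\W$ for each bounded interval $I$.

A \emph{test function} is a function $\phi\in C^\infty(\R\times M)$ that vanishes
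on $\R\times\p M$. Equations $\Box v=r$ on $\R\times M$ are understood by pairing
with compactly supported test functions, which encodes the boundary condition.
If $u$ is the free wave with data $(v_0,v_1)\in L^2\times H^{-1}$, put
\[
\omega(u,\phi)=\langle v_1,\phi(0)\rangle-\langle v_0,\p_t\phi(0)\rangle .
\]
The transposition solution $v$ of~\eqref{e:wave} is characterized by
\begin{equation}\label{e:green}
\int_0^\infty\langle v,\Box\phi\rangle\,dt=\omega(u,\phi)+\langle f,B\phi\rangle
\end{equation}
for all $\phi=EF$ with $F\in C_c^\infty((0,\infty)\times\Int M)$. These $\phi$ are
test functions. The identity determines $v$, and the solution defined
in~\cite{GL} satisfies it, so the two notions agree.

We shall verify~\eqref{e:green} as follows. Suppose that $v\in C(\R;L^2(M))$
solves $\Box v=B^*f$ on $\R\times M$, equals $u$ for $t\le0$, and vanishes for
$t\ge T$. Then~\eqref{e:green} holds for \emph{every} test function $\phi$.
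Indeed, we may assume that $\phi$ has compact support, and then
$\int_{-\infty}^0\langle u,\Box\phi\rangle\,dt=-\omega(u,\phi)$.

\section{Regularity of traces}\label{s:trace}

We shall first control waves of finite energy, with controls in the vector space
\[
\F=\{f\in L^2_{\comp}(Y)\times H^1_{\comp}(Y):\ \WF(f)\subset\Hyp\}.
\]

\begin{lemma}\label{l:trace}
Let $0<\kappa<1$, and let $O$ be a Fermi chart on which
$|\xi'|_g^2\le\kappa^{-1}|\xi'|^2$. Suppose that
\[
z\in H^1_{\comp}((0,T)\times O),\qquad \Box z\in L^2,\qquad
\WF(z)\subset\{|\xi'|<\kappa|\tau|\}.
\]
Then~\eqref{e:jump} holds with $f\in\F$. Moreover, $\supp f\subset\supp z$ and
$\WF(f)\subset\{|\xi'|_g^2\le\kappa\tau^2\}$.
\end{lemma}

\begin{proof}
The directions in $\WF(z)$ form a compact set. Hence, for some $R$, the bounded
function $\hat z$ decreases rapidly outside the cone
$\{|\xi'|<\kappa|\tau|,\ |\xi_1|<R|\tau|\}$. The traces $a=z|_{x_1=0}$ and
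$b=\p_1z|_{x_1=0}$ are therefore defined by
\[
\hat a(\tau,\xi')=\frac1{2\pi}\int\hat z\,d\xi_1,\qquad
\hat b(\tau,\xi')=\frac1{2\pi}\int i\xi_1\hat z\,d\xi_1 .
\]
These functions are polynomially bounded and decrease rapidly on
$\{|\xi'|\ge\kappa|\tau|\}$. This gives the bound on $\WF(f)$.

Let $z_\eps=\rho_\eps*_tz$ be a standard mollification in $t$ alone. Its Fourier
transform $\hat\rho(\eps\tau)\hat z$ decreases rapidly in all directions, so
$z_\eps\in C_c^\infty((0,T)\times O)$ for small $\eps$. Applying~\eqref{e:jump} to
$z_\eps$ and letting $\eps\to0$ gives~\eqref{e:jump} for $z$, and the support
property.

It remains to show that $(b,a)\in L^2\times H^1$. Up to first order terms,
$\Box=\p_t^2-\p_1^2-\sum_{j,k\ge2}\p_jg^{jk}\p_k$. Integrating
$2\re(\Box z_\eps\,\p_1\bar z_\eps)$ by parts over $\{x_1<0\}$, we get
\[
\int_{x_1=0}\big(|\p_1z_\eps|^2+|\p_tz_\eps|^2-|d_{x'}z_\eps|_g^2\big)\,dt\,dx'
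\le C\big(\|z_\eps\|_{H^1}^2+\|\Box z_\eps\|_{L^2}^2\big).
\]
The right side is bounded as $\eps\to0$, because the mollification commutes with
$\Box$. By Plancherel's theorem,
\[
\int|\hat\rho(\eps\tau)|^2
\Big(|\hat b|^2+(\tau^2-\kappa^{-1}|\xi'|^2)|\hat a|^2\Big)\,d\tau\,d\xi'\le C_z .
\]
The region $|\xi'|\ge\kappa|\tau|$ makes a bounded contribution, by rapid
decrease. On its complement,
$\tau^2-\kappa^{-1}|\xi'|^2\ge\frac{1-\kappa}2(\tau^2+|\xi'|^2)$. Fatou's lemma
finishes the proof.
\end{proof}

\section{Controllability and observability for the wave equation}\label{s:wave}

In this section we assume the hypotheses of Theorem~\ref{t:wave}. We say that
$f\in\F$ \emph{stops} $u\in\W$ if there is $v\in C^1(\R;L^2(M))$ such that
\[
\Box v=B^*f,\qquad v=u\ \text{ for }t\ll0,\qquad v=0\ \text{ for }t\gg0 .
\]
By uniqueness for the Cauchy problem, $v=u$ for $t\le0$ and $v=0$ for $t\ge T$.
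The relation is linear in $(f,u)$, and it is preserved by time translations that
keep $\supp f$ inside $Y$. Our goal is the following.

\begin{proposition}\label{p:stop}
Every $u\in\W$ is stopped by some $f\in\F$.
\end{proposition}

\subsection{Control at high frequency}

We begin by stopping a single beam, up to a more regular wave.

\begin{lemma}\label{l:cut}
For each ray $\gamma_0$ there are an open neighborhood $\U\subset\Rays$ of
$\gamma_0$ and a bounded operator $K_0$ on $\W$ with the following property. If
$w\in\W$ and $S(w)\subset\U$, then $\p_tK_0w\in\W$, and $w-K_0w$ is stopped by a
control supported in a compact subset of $Y$ independent of $w$.
\end{lemma}

\begin{proof}
Let $\gamma_0$ cross $\Int\Sigma$ transversally at time $t_0\in(0,T)$. Take a
Fermi chart $O$ centered at the crossing point, oriented so that
$\dot x_1(t_0)>0$. Since $\xi_1(t_0)\ne0$, we have $|\xi'(t_0)|<\kappa$ for some
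$\kappa<1$. Shrink $O$ so that $|\xi'|_g^2\le\kappa^{-1}|\xi'|^2$ on it, and let
$O'\Subset O$ be an open neighborhood of the origin. Fix $\eta>0$ so small that
$[t_0-2\eta,t_0+2\eta]\subset(0,T)$ and $\gamma_0$ satisfies
\begin{equation}\label{e:tube}
\begin{aligned}
x(t)\in O'\ \text{ and }\ |\xi'(t)|&<\kappa &&\text{for }|t-t_0|\le2\eta,\\
(t-t_0)\,x_1(t)&>0 &&\text{for }\eta\le|t-t_0|\le2\eta .
\end{aligned}
\end{equation}
Let $\U$ be the set of all rays satisfying~\eqref{e:tube}. It is open, by
continuity of the flow.

Choose $\chi\in C_c^\infty((t_0-2\eta,t_0+2\eta)\times O)$ equal to $1$ near
$[t_0-\eta,t_0+\eta]\times\overline{O'}$. Choose $\theta\in C^\infty(\R)$ with
\begin{equation}\label{e:theta}
\theta(t)=1\ \text{ for }t\le t_0-\eta,\qquad
\theta(t)=0\ \text{ for }t\ge t_0+\eta,
\end{equation}
and set
\[
h=\chi\one+(1-\chi)\theta,\qquad
r=\one[\Box,\chi]w+[\Box,(1-\chi)\theta]w,\qquad K_0w=E_-r .
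\]
The commutators have order one and are supported in $|t-t_0|\le2\eta$, so $K_0$
is bounded on $\W$.

Suppose that $S(w)\subset\U$. By the first line of~\eqref{e:tube},
Lemma~\ref{l:trace} applies to $z=\chi w$. It gives
\begin{equation}\label{e:cut}
\Box(hw)=B^*f+r,\qquad f\in\F,\quad \supp f\subset\supp\chi .
\end{equation}
Since $h$ is smooth in $t$, the function $v=hw-Er$ belongs to $C^1(\R;L^2(M))$.
It shows that $f$ stops $w-K_0w$.

Next, $r$ vanishes near each point $(t,x(t))$ of each ray in $\U$. If
$|t-t_0|\le\eta$, this holds because $\chi=1$ nearby. If $|t-t_0|>\eta$, the
second line of~\eqref{e:tube} and the choice of $\supp\chi$ show that $h$ is
constant and $B^*f=0$ nearby, and we use~\eqref{e:cut}. Near every other point of
$\R\times M$, the wave $w$ is smooth. As $\one$ is independent of $t$ and $r$ has
compact support, it follows that $\p_tr\in L^2$. Hence
$\p_tK_0w=E_-\p_tr\in\W$.
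\end{proof}

The next lemma extracts a beam from a wave without creating new singularities.

\begin{lemma}\label{l:beam}
Let $\U\subset\Rays$ be an open neighborhood of a ray $\gamma_0$. There are an
open neighborhood $\V$ of $\gamma_0$ and a bounded operator $P$ on $\W$ such that
\[
S(Pu)\subset S(u)\cap\U,\qquad S(u-Pu)\subset S(u)\setminus\V
\qquad\text{for all }u\in\W .
\]
\end{lemma}

\begin{proof}
By $\mathcal T$GCC, some point $\gamma_0(t_0)$ lies over $\Int M$. Let $A$ be a
pseudodifferential operator of order $0$ on $\R\times\Int M$, with compactly
supported kernel, which is microlocally the identity near $\gamma_0(t_0)$. Take
$\WF(A)$ so small that every ray meeting it belongs to $\U$. Choose $\eta>0$ and
$\V$ so that $\gamma(t)$ is an interior point outside $\WF(1-A)$ whenever
$\gamma\in\V$ and $|t-t_0|\le\eta$. With $\theta$ as in~\eqref{e:theta}, set
\[
F=\Box(\theta u)=2\theta'\p_tu+\theta''u,\qquad y=EAF,\qquad Pu=E_-AF .
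\]
Then $P$ is bounded on $\W$. The functions $y$ and $\theta u-y$ vanish for large
$t$, equal $Pu$ and $u-Pu$ respectively for $t\ll0$, and satisfy
\[
\Box y=AF,\qquad \Box(\theta u-y)=(1-A)F .
\]

The source $AF$ vanishes near the boundary, and
$\WF(AF)\subset\WF(A)\cap\WF(u)$. So if $\gamma\notin S(u)\cap\U$,
Theorem~\ref{t:MS}(ii) shows that $\gamma$ misses $\WF_b(y)$. This proves the
first inclusion, and hence also $S(u-Pu)\subset S(u)$.

Now let $\gamma\in\V$. For $|t-t_0|\le\eta$, the point $\gamma(t)$ is interior and
outside $\WF(1-A)$. For $|t-t_0|>\eta$, we have $F=0$ near $(t,x(t))$, so
$(1-A)F$ is smooth there, and is zero there if $x(t)\in\p M$. By
Theorem~\ref{t:MS}(ii), $\gamma$ misses $\WF_b(\theta u-y)$. Thus
$\gamma\notin S(u-Pu)$.
\end{proof}

\begin{proposition}\label{p:high}
There is a compact operator $K$ on $\W$ such that, for all $u\in\W$, the wave
$u-Ku$ is stopped by a control supported in a fixed compact subset of $Y$.
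\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:cut} and then Lemma~\ref{l:beam} to each ray. Since $\Rays$ is
compact, we obtain finitely many $(\U_j,K_j,\V_j,P_j)$, $1\le j\le N$, such that
the $\V_j$ cover $\Rays$. Starting from $u^0=u$, put
\[
w^j=P_ju^{j-1},\qquad u^j=u^{j-1}-w^j .
\]
Then $S(w^j)\subset\U_j$ and $S(u^j)\subset S(u^{j-1})\setminus\V_j$. In
particular $S(u^N)=\emptyset$, so $u^N$ is smooth. Define
$Ku=u^N+\sum_jK_jw^j$. By Lemma~\ref{l:cut}, the wave
$u-Ku=\sum_j(w^j-K_jw^j)$ is stopped as required.

The operator $K$ is bounded, and $\p_tKu\in\W$ for all $u$. So the data of $Ku$
lie in $(H^2\cap H^1_0)\times H^1_0$. By the closed graph theorem $K$ is bounded
into this space, which embeds compactly in $H^1_0\times L^2$.
\end{proof}

\subsection{The low frequencies}

\begin{proof}[Proof of Proposition~\ref{p:stop}]
The space $\mathcal C$ of waves that can be stopped contains $\ran(1-K)$, which is
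closed and has finite codimension $d$. So $\mathcal C$ is closed, and it suffices
to show that a functional $\ell\in\W'$ vanishing on $\mathcal C$ is zero.

\medskip\noindent
\textbf{Step 1: $\ell$ involves finitely many frequencies.}
By the support property in Proposition~\ref{p:high}, there is $\eps>0$ such that
$u(\cdot+s)\in\mathcal C$ whenever $u\in\ran(1-K)$ and $|s|<\eps$. Hence the
functions
\[
y_u(s)=\ell\big(u(\cdot+s)\big),\qquad |s|<\eps,\quad u\in\W,
\]
form a space of dimension at most $d$. For an eigenvalue $\lambda^2$ of
$-\Delta$, let $\W_\lambda$ be the finite dimensional space of $u\in\W$ with
$-\Delta u=\lambda^2u$. If $u\in\W_\lambda$, then $y_u''=-\lambda^2y_u$.
Eigenfunctions of $\p_s^2$ with distinct eigenvalues are linearly independent, so
$\ell$ vanishes on all but at most $d$ of the spaces $\W_\lambda$.

These spaces have dense sum in $\W$, they are mutually $\omega$-orthogonal, and
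$\omega$ is nondegenerate on each. Therefore $\ell=\omega(\cdot,\phi)$ for a
finite sum $\phi=\sum\phi_\lambda$ with $\phi_\lambda\in\W_\lambda$. In
particular, $\phi$ is a test function.

\medskip\noindent
\textbf{Step 2: unique continuation.}
Let $f\in C_c^\infty(Y)^2$ be supported over a Fermi chart $O$, and choose
$z\in C_c^\infty((0,T)\times O)$ related to $f$ as in~\eqref{e:jump}. The function
$v=\one z-E(\one\Box z)$ shows that $f$ stops some $u\in\W$.
By~\eqref{e:green},
\[
\langle f,B\phi\rangle=-\omega(u,\phi)=-\ell(u)=0 .
\]
So $B\phi=0$ on $Y$. Since $\p_t^2B\phi_\lambda=-\lambda^2B\phi_\lambda$, each
$B\phi_\lambda$ vanishes on $Y$. Thus, for $0<t<T$, the function
$\phi_\lambda(t)$ lies in an eigenspace of $\Delta$ and has zero Cauchy data on
$\Sigma$. By $\mathcal T$GCC, every component of $M$ meets $\Int\Sigma$. Unique
continuation, for instance Theorem~\ref{t:res}(a) on each component, gives
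$\phi_\lambda=0$. Hence $\ell=0$.
\end{proof}

\subsection{Controllability and the uniform lower bound}

\begin{proof}[Proof of Theorem~\ref{t:wave}]
Given $(v_0,v_1)\in L^2\times H^{-1}$, let $u\in\W$ have the data
\[
u_0=(1-\Delta)^{-1}(v_0-v_1)\in H^1_0(M),\qquad u_1=v_0-u_0\in L^2(M).
\]
The free wave $(1+\p_t)u$ has data $(u_0+u_1,u_1+\Delta u_0)=(v_0,v_1)$. Let
$\tilde f\in\F$ stop $u$, with associated function $\tilde v$, and put
\begin{equation}\label{e:shift}
f=(1+\p_t)\tilde f,\qquad v=(1+\p_t)\tilde v\in C(\R;L^2(M)).
\end{equation}
Then $f\in H^{-1}_{\comp}(Y)\times L^2_{\comp}(Y)$ and $\WF(f)\subset\Hyp$. Also
$\Box v=B^*f$, $v=(1+\p_t)u$ for $t\le0$, and $v=0$ for $t\ge T$. By
Section~\ref{s:sol}, $v$ is the solution of~\eqref{e:wave}.

For the last assertion, fix a bounded right inverse of $1-K:\W\to\ran(1-K)$, and
fix controls for a basis of a complement of $\ran(1-K)$. The controls of
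Lemma~\ref{l:cut} are determined by~\eqref{e:cut}, so $u\mapsto\tilde f$ is now
linear and continuous into $\mathcal D'(Y)^2$. By Lemma~\ref{l:trace}, the
supports lie in a fixed compact subset of $Y$, and the wavefront sets in a fixed
closed cone contained in $\Hyp$. The closed graph theorem shows that
$(v_0,v_1)\mapsto f$ is continuous into $H^{-1}\times L^2$, and likewise into
every $H^N$ after a microlocal cutoff away from this cone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:res}(b)]
For a test function $\phi$, let
\[
\mathcal N(\phi)=\|B\phi\|_{L^2(Y)}+\|\p_t\phi\|_{L^2(Y)}
+\|\Box\phi\|_{L^2((0,T)\times M)} .
\]
Fix $(v_0,v_1)\in L^2\times H^{-1}$. In~\eqref{e:shift} we have
$f_0=\tilde f_0+\p_t\tilde f_0$, and $\tilde f_0$, $f_1$ and $v|_{t>0}$ are square
integrable. So~\eqref{e:green} gives
\[
|\langle v_1,\phi(0)\rangle-\langle v_0,\p_t\phi(0)\rangle|
\le C_{v_0,v_1}\,\mathcal N(\phi).
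\]
The uniform boundedness principle yields the observability inequality
\[
\|\phi(0)\|_{H^1(M)}+\|\p_t\phi(0)\|_{L^2(M)}\le C\mathcal N(\phi).
\]
Take $\phi=e^{i\lambda t}u$, where $u\in C^\infty(M)$ vanishes on $\p M$, and
divide by $\langle\lambda\rangle$. This proves the estimate for such $u$, which
are dense in $H^2\cap H^1_0$.
\end{proof}

\section{Controllability of the heat equation}\label{s:heat}

In this section $M$ is connected and $\Sigma$ is nonempty. We put
$Q=\p_s^2+\Delta$ and $X_a=(-a,a)\times M$, and we take norms on $\Sigma$ over
$\Int\Sigma$.

\subsection{Interpolation inequality and the universal lower bound}

We quote two classical estimates that propagate smallness from an open set.
Part~(i) is the three-ball inequality in the form of \cite[Theorem 5.1]{ARRV}.
Part~(ii) is \cite[Section 3, estimate (1)]{LR95}.

\begin{theorem}\label{t:smallness}
In each statement below, $C>0$ and $\beta\in(0,1)$ depend only on the metric and
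the sets involved.
\begin{itemize}
\item[(i)] Let $\Omega$ be a ball, relatively compact in a coordinate chart of
$\R\times\Int M$, and let $U_0,U_1\Subset\Omega$ be nonempty and open. If
$w\in L^2(\Omega)$ and $Qw=0$, then
\[
\|w\|_{L^2(U_1)}\le C\|w\|_{L^2(U_0)}^\beta\|w\|_{L^2(\Omega)}^{1-\beta}.
\]
\item[(ii)] Let $U\subset X_2$ be nonempty and open. If $v\in H^2(X_2)$ vanishes
on $(-2,2)\times\p M$, then
\[
\|v\|_{H^1(X_1)}\le
C\big(\|Qv\|_{L^2(X_2)}+\|v\|_{H^1(U)}\big)^\beta\|v\|_{H^1(X_2)}^{1-\beta}.
\]
\end{itemize}
\end{theorem}

\begin{proposition}\label{p:interp}
There are $C>0$ and $\alpha\in(0,1)$ such that every $v\in H^2(X_2)$ vanishing on
$(-2,2)\times\p M$ satisfies
\[
\|v\|_{H^1(X_1)}\le Cm^\alpha\|v\|_{H^1(X_2)}^{1-\alpha},\qquad
m=\|Qv\|_{L^2(X_2)}+\|Bv\|_{L^2((-2,2)\times\Sigma)} .
\]
\end{proposition}

\begin{proof}
We may assume that $\|v\|_{H^1(X_2)}=1$ and $m\le1$. Let $O$ be a Fermi chart, let
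$\Omega\Subset(-1,1)\times O$ be a coordinate ball centered at the origin, and put
$\Omega_\pm=\Omega\cap\{\pm x_1>0\}$. For $\psi\in C_c^\infty(\Omega)$, Green's
formula and the trace theorem give
\[
\Big|\int_{\Omega_-}v\,Q\bar\psi\Big|\le Cm\|\psi\|_{H^2}\le Cm\|Q\psi\|_{L^2},
\]
where the last step uses elliptic regularity and Poincar\'e's inequality. Hence
the orthogonal projection $v^\flat$ of $\one v$ onto the closure of
$QC_c^\infty(\Omega)$ in $L^2(\Omega)$ has norm at most $Cm$. The orthogonal part
$w=\one v-v^\flat$ satisfies
\[
Qw=0\ \text{ in }\Omega,\qquad \|w\|_{L^2(\Omega)}\le1,\qquad
\|w\|_{L^2(\Omega_+)}\le Cm .
\]
Take balls $U_0\Subset\Omega_+$ and $U\Subset U_1\Subset\Omega_-$. On $U_1$ we
have $v=w+v^\flat$, so Theorem~\ref{t:smallness}(i) gives
$\|v\|_{L^2(U_1)}\le Cm^\beta$. By interior regularity,
\[
\|v\|_{H^1(U)}\le C\big(\|v\|_{L^2(U_1)}+\|Qv\|_{L^2(U_1)}\big)\le Cm^\beta .
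\]
Now apply Theorem~\ref{t:smallness}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:res}(a)]
We may assume that $\|u\|_{L^2(M)}=1$ and $\|(\Delta+\lambda^2)u\|_{L^2(M)}\le1$.
Then $\|u\|_{H^1(M)}\le C\langle\lambda\rangle$. As in~\cite{GL}, we apply the
interpolation inequality to $v=e^{\lambda s}u$, for which
$Qv=e^{\lambda s}(\Delta+\lambda^2)u$. This gives
\[
1\le C\langle\lambda\rangle e^{2\lambda}
\big(\|(\Delta+\lambda^2)u\|_{L^2(M)}+\|Bu\|_{L^2(\Sigma)}\big)^\alpha .
\]
Raise to the power $1/\alpha$ and absorb the powers of $\langle\lambda\rangle$
into the exponential.
\end{proof}

\subsection{From the interpolation inequality to observability}

We write $\|u\|_1^2=\|u\|_{L^2(M)}^2+\|\nabla u\|_{L^2(M)}^2$. The eigenspaces of
$\Delta$ are orthogonal for this norm.

\begin{lemma}\label{l:onestep}
There is $C>0$ such that, if $0<T\le1$, $u_0$ is a finite sum of eigenfunctions
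and $u(t)=e^{t\Delta}u_0$, then
\[
\|u(T)\|_1\le e^{C/T}\,\|Bu\|_{L^2((0,T)\times\Sigma)}^\alpha\,\|u_0\|_1^{1-\alpha}.
\]
\end{lemma}

\begin{proof}
Let $k(t)=\exp(-\frac6t-\frac6{T-t})$, and define
\[
w=\int_0^Tk(t)u(t)\,dt,\qquad v(s)=\cosh(s\sqrt{-\Delta})\,w,
\]
so that $Qv=0$. Since $k$ vanishes to infinite order at both ends of $(0,T)$,
integration by parts gives $(-\Delta)^jw=\int_0^Tk^{(j)}u\,dt$. Hence
\begin{equation}\label{e:series}
v(s)=\sum_{j\ge0}\frac{s^{2j}}{(2j)!}\int_0^Tk^{(j)}(t)u(t)\,dt .
\end{equation}
Fix $t\in(0,T)$ and let $\delta=\min(t,T-t)$. On the complex disc
$|\zeta-t|\le\delta/2$ we have $\re\frac1\zeta\ge\frac2{3t}$ and
$\re\frac1{T-\zeta}\ge\frac2{3(T-t)}$, so $|k(\zeta)|\le e^{-4/\delta}$. Cauchy's
inequality gives $|k^{(j)}(t)|\le j!\,(2/\delta)^je^{-4/\delta}$. As
$(2j)!\ge2^j(j!)^2$, it follows that
\[
\sum_{j\ge0}\frac{s^{2j}}{(2j)!}|k^{(j)}(t)|\le e^{(s^2-4)/\delta}\le1
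\qquad\text{for }|s|\le2 .
\]
For these $s$, formula~\eqref{e:series} therefore gives
\[
\|v(s)\|_1\le\int_0^T\|u(t)\|_1\,dt\le\|u_0\|_1,\qquad
\|Bv(s)\|_{L^2(\Sigma)}\le\|Bu\|_{L^2((0,T)\times\Sigma)} .
\]
Also $\|\p_sv(s)\|_{L^2(M)}\le\|v(s)\|_1$, because $|\sinh|\le\cosh$. Thus
$\|v\|_{H^1(X_2)}\le C\|u_0\|_1$.

For a lower bound, compare coefficients in an eigenbasis and use that
$k\ge e^{-27/T}$ on $[T/3,2T/3]$:
\[
\|v(s)\|_1\ge\|w\|_1\ge\Big(\int_0^Tk\,dt\Big)\|u(T)\|_1
\ge\frac T3e^{-27/T}\|u(T)\|_1 .
\]
The lemma follows by inserting these bounds in Proposition~\ref{p:interp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:heat}]
We first show that
\begin{equation}\label{e:obs}
\|e^{T\Delta}u_0\|_1\le Ce^{c/T}\|Be^{t\Delta}u_0\|_{L^2(Y)}
\qquad\text{for all }T>0,\ u_0\in H^1_0(M).
\end{equation}
Both sides are continuous on $H^1_0$, since $u_0\mapsto e^{t\Delta}u_0$ is bounded
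from $H^1_0$ to $L^2(0,T;H^2)$. So we may take $u_0$ to be a nonzero finite sum of
eigenfunctions. As the left side is nonincreasing in $T$, we may also take
$T\le1$. Let $u(t)=e^{t\Delta}u_0$. By Lemma~\ref{l:onestep},
$\|Bu\|_{L^2(Y)}\ne0$, and we normalize this norm to be $1$.

Fix $q\in(1-\alpha,1)$ and put $a_j=\log\|u(q^jT)\|_1$. This sequence is bounded.
Lemma~\ref{l:onestep}, applied on the interval $(q^{j+1}T,q^jT)$, gives
\[
a_j\le\frac C{(1-q)q^jT}+(1-\alpha)a_{j+1},\qquad\text{whence}\qquad
a_0\le\frac C{(1-q)T}\sum_{j\ge0}\Big(\frac{1-\alpha}q\Big)^j=\frac cT .
\]
This proves~\eqref{e:obs}.

The transposition solution of~\eqref{e:heat} is defined at time $T$ by
\[
\langle v(T),u_0\rangle=\langle v_0,e^{T\Delta}u_0\rangle
+\int_0^T\langle f(t),Be^{(T-t)\Delta}u_0\rangle\,dt,\qquad u_0\in H^1_0(M).
\]
By~\eqref{e:obs}, the linear form
$Be^{(T-t)\Delta}u_0\mapsto-\langle v_0,e^{T\Delta}u_0\rangle$ is well defined on
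a subspace of $L^2(Y)^2$, and has norm at most $Ce^{c/T}\|v_0\|_{H^{-1}}$. By the
Riesz theorem it is represented by some $f\in L^2(Y)^2$ with the same bound. For
this $f$ we have $v(T)=0$.
\end{proof}

\end{document}
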